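# Two irrationally elliptic Reeb orbits from one reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Wang proved that a dynamically convex Reeb flow on the boundary of a star-shaped domain in $\mathbb R^{2n}$ with exactly $n$ prime closed orbits has two irrationally elliptic ones. Çineli, Ginzburg and Gürel extended this to any finite number of prime orbits. Both arguments continue the proof of the Çineli–Ginzburg–Gürel multiplicity theorem. We give a short direct proof from general properties of Floer homology. It rests on one counting identity, which yields the multiplicity theorem at the same time.

## 1. Introduction

Let $\Sigma$ be the smooth boundary of a star-shaped domain $W\subset\mathbb R^{2n}$, $n\ge2$, with its standard contact form. The Reeb flow is *dynamically convex* if every closed orbit has lower Conley–Zehnder index $\mu_-\ge n+1$. A closed orbit is *irrationally elliptic* if its linearized return map is a symplectic direct sum of $n-1$ planar rotations through irrational multiples of $\pi$.

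**Theorem.** *If the Reeb flow on $\Sigma$ is dynamically convex and has finitely many prime closed orbits, then at least two of them are irrationally elliptic.*

No non-degeneracy is assumed.

### Previous results

For convex $\Sigma$ with finitely many prime orbits, Long and Zhu [LZ] found one elliptic orbit, and Hu and Ou [HO] found two. Wang [Wa] found two irrationally elliptic orbits when there are exactly $n$ prime orbits and a condition close to non-degeneracy holds. The main theorem of Li, Liu and Wang [LLW, Theorem 1.7] removes that condition: it is the Theorem for exactly $n$ prime orbits. The form above is due to Çineli, Ginzburg and Gürel [CGG2, Theorem D], whose argument is the shortest previous one known to us.

The proofs in [LLW] and [CGG2] both have three layers.

1. They use the structure theorems for symplectic homology in [CGG1], which rely on an index recurrence theorem.
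2. They use a construction inside the proof of the multiplicity theorem [CGG1, §4.1.1], which fills an interval of indices with $n$ orbits.
3. They use a second recurrence event to show that the two extreme orbits are non-degenerate.

The proof in [LLW] also needs Wang's order-reversal lemma, splitting numbers and Long's normal forms.

### What is new

Our contribution is the proof. We replace layers 2 and 3 by the single identity
$$\deg w-\bar\mu(w)=n-r .$$
Here $r$ counts the orbits that raise the degree of filtered symplectic homology near an approximate common period, and $\bar\mu$ is an explicit index. The identity holds for every degree-raising orbit $w$ whose degree equals $\mu_-(w)$ or $\mu_+(w)$. Applied to the shortest such orbit, it gives $r\ge n$. Applied to the first and last of the $r$ orbits, it shows that they are irrationally elliptic.

We quote neither a common index jump or index recurrence theorem nor any main result of [CGG1], [CGG2] or [LLW]. The recurrence we need follows from the oddness of $\lfloor u\rfloor+\lceil u\rceil$. The part of layer 1 that we need is proved in Section 4, in about a page.

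Several ideas are borrowed. Section 4 follows the strategy of [CGG1]. The comparison of $x^s$ with $x^{k-s}$ goes back to [LZ]. It is applied to the shortest orbit in [CGG1] and to the extreme orbits in [CGG2]. Lemma 1 adapts an argument of Gromoll and Meyer [GM], and special cases of it appear in [LLW] and [CGG2].

## 2. Standard facts

This section lists our inputs. They hold whenever closed orbits are isolated, and none uses dynamical convexity or finiteness of the set of prime orbits. Put $m=n-1$. Closed orbits need not be prime, and $\mathcal A(z)$ denotes the period of $z$. An iterate $z^k$ is *admissible* if no eigenvalue $\zeta\ne1$ of the linearized return map of $z$ satisfies $\zeta^k=1$.

### Indices

See [SZ, §3], [Lo] and [GG2, §4]. The linearized return map of $z$ has $m$ eigenvalues $\zeta_1,\dots,\zeta_m$ *of the first kind*. They are:

- the eigenvalues inside the unit disc, with their multiplicities;
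- the eigenvalues $\pm1$, with half their multiplicities;
- the other unit eigenvalues, each counted as often as the positive index of the Krein form on its generalized eigenspace.

The Krein form is the invariant Hermitian form obtained by complexifying the symplectic form. Complex conjugation reverses its sign.

By the definition of the mean index $\hat\mu$, we can choose real *rotation numbers* $\lambda_j$ such that
$$\zeta_j/|\zeta_j|=e^{2\pi\sqrt{-1}\lambda_j},\qquad \hat\mu(z)=2\sum_j\lambda_j .$$
Then $z^k$ has rotation numbers $k\lambda_j$. Define
$$\bar\mu(z)=\sum_{j=1}^m g(\lambda_j),\qquad g(u)=\lfloor u\rfloor+\lceil u\rceil .$$
This integer does not depend on the choices. For non-degenerate $z$ it is the Conley–Zehnder index. The lower and upper semicontinuous extensions $\mu_\pm$ of that index satisfy:

**(I)** $\ \hat\mu-m\le\mu_-\le\bar\mu\le\mu_+\le\hat\mu+m$, and the differences $\mu_\pm-\bar\mu$ are unchanged by admissible iteration.

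We recall why the assertions about $\bar\mu$ hold. Up to a loop, the linearized flow is the direct sum of a non-degenerate path and a path $\exp(tX)$ with $X$ nilpotent. By additivity, $\mu_\pm-\bar\mu=\mu_\pm(\exp tX)$. These numbers are unchanged when $X$ is multiplied by $s>0$, because the nullity stays constant. They enclose $0$ because $X$ is a limit of Hamiltonian matrices with non-zero real eigenvalues, whose flows have index $0$.

### Local homology

Let $SH(z;\mathbb F)$ be the local symplectic homology of $z$ over a field $\mathbb F$. Let $CH(z)$ be its $S^1$-equivariant version over $\mathbb Q$, and let $\chi(z)$ be the Euler characteristic of $CH(z)$. Let $HF(z)$ be the local Floer homology of the return map over $\mathbb Q$, graded using the linearized flow.

**(L1)** $SH(z;\mathbb F)$ is supported in degrees $[\mu_-(z),\mu_+(z)+1]$. Both $CH(z)$ and $HF(z)$ are supported in $[\mu_-(z),\mu_+(z)]$. See [GG2] and [CGG1, §2.4].

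**(L2)** $SH_q(z;\mathbb Q)\cong CH_q(z)\oplus CH_{q-1}(z)$ [GG2, Proposition 2.21]. Its dimension is at most $\dim HF_q(z)+\dim HF_{q-1}(z)$ [Mc].

**(L3)** If $z^k$ is admissible, then $\chi(z^k)=\chi(z)$, provided that $k$ is odd or $z$ has an even number of eigenvalues in $(-1,0)$, counted with multiplicity [CGG1, §2.4]; see also [GGo].

**(L4)** Local Floer homology satisfies the Künneth formula and is invariant under deformations that keep the fixed point uniformly isolated. Every germ with an isolated fixed point has such a deformation, with constant linearization, to a product $\varphi_0\times\varphi_1$ with $\varphi_0$ non-degenerate and $d\varphi_1$ unipotent. Each admissible iterate of this deformation also keeps the fixed point uniformly isolated [GG1, Remark 1.4, §§3.2, 4.5].

**(L5)** Let $\varphi$ be a germ on $\mathbb R^{2\nu}$ with an isolated fixed point and unipotent linearization, graded so that $\hat\mu=0$. Then
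$$HF_*(\varphi^k)\cong HF_*(\varphi)\cong HM_{*+\nu}(f)\qquad(k\ge1).$$
Here $HM$ is local Morse homology, and $f$ is the generating function of $\varphi$ in linear symplectic coordinates in which $d\varphi$ is sufficiently close to the identity. See [Gi, Lemma 3.6, §6] and [GG1, §§3–4].

In (L5), a short path from the identity to $d\varphi$ gives the stated grading, since its mean index is an integer close to zero. The arguments for (L4) and (L5) apply over any field.

### Filtered homology

Let $\mathbb F$ be $\mathbb Q$ or $\mathbb F_2$. For $t>0$ not a period, the filtered symplectic homology $SH^t(W;\mathbb F)$ is computed by a finite free complex over $\mathbb Z$, tensored with $\mathbb F$. These spaces form a graded persistence module with the following properties; see [CGG1, §2].

**(S1)** $SH^t$ has Euler characteristic $(-1)^n$. For small $t$ it is $\mathbb F$, in degree $n$.

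**(S2)** For $t>0$, the number $\sum_{\mathcal A(z)=t}\dim SH_q(z;\mathbb F)$ equals the number of bars of degree $q$ beginning at $t$ plus the number of bars of degree $q-1$ ending at $t$.

**(S3)** All bars have length at most some constant $C$ [GS].

**(S4)** The Smith inequality $\dim SH^{2t}(W;\mathbb F_2)\ge\dim SH^t(W;\mathbb F_2)$ holds [Se, ShZ].

## 3. Two lemmas

**Lemma 1.** *Let $z$ and $z'$ be admissible iterates of the same isolated closed orbit. Suppose that $CH_h(z)\ne0$, where $h=\mu_-(z)$ or $h=\mu_+(z)$. Then $CH(z')$ vanishes outside degree $h-\bar\mu(z)+\bar\mu(z')$.*

*Proof.* By (L2), if $CH_q(y)\ne0$ for an orbit $y$, then $HF(y)$ is non-zero in degree $q$ or in both degrees $q\pm1$. Hence $HF_h(z)\ne0$ by (L1), and it suffices to prove the lemma with $HF$ in place of $CH$.

Composing with a loop, or taking the product with a non-degenerate germ, shifts $HF$, $\mu_\pm$ and $\bar\mu$ by the same amount. By (L4) we may therefore assume that the return map of the common orbit is a germ on $\mathbb R^{2\nu}$ with unipotent linearization and mean index zero. The case $\nu=0$ is trivial. Now $\bar\mu(z)=\bar\mu(z')=0$, and (L5) gives
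$$HF_*(z')\cong HF_*(z)\cong HM_{*+\nu}(f),$$
where $f$ generates the return map of $z$.

Let $\iota$ and $\kappa$ be the index and nullity of the Hessian $d^2f$. Non-degenerate linear maps near the linearized return map are generated by non-degenerate quadratic forms near $d^2f$. Their Conley–Zehnder indices are the Morse indices minus $\nu$. Thus $h+\nu$ equals $\iota$ or $\iota+\kappa$.

By the shifting theorem [GM], $HM_*(f)\cong HM_{*-\iota}(f_0)$ for a function $f_0$ of $\kappa$ variables with an isolated critical point. So $HM(f_0)$ is non-zero in degree $0$ or $\kappa$. This means that the critical point is a strict local minimum or maximum. In either case $HM(f_0)$ is concentrated in that one degree. ∎

From now on assume the hypotheses of the Theorem. Let $x_1,\dots,x_p$ be the prime orbits; there is at least one by (S1)–(S3). Denote their periods by $a_i$ and their rotation numbers by $\lambda_{ij}$. Put $\rho_i=\hat\mu(x_i)/a_i$. By (I) and dynamical convexity, $\rho_i>0$.

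Fix an even $N>0$ such that $N\lambda_{ij}\in\mathbb Z$ whenever $\lambda_{ij}$ is rational. Call $x_i^k$ and $x_i^l$ *similar* if $\gcd(k,N)=\gcd(l,N)$. If $b$ is this common value, both orbits are admissible iterates of $x_i^b$.

**Similar orbits have the same $\chi$.** Indeed, if $k/b$ is even then $b$ is even. The linearized return map of $x_i^b$ is then the square of a real matrix, so it has an even number of eigenvalues in $(-1,0)$. Thus (L3) always gives $\chi(x_i^k)=\chi(x_i^b)$.

For $0<\varepsilon<1/2$, call $T>0$ an *$\varepsilon$-period* if there are multiples $k_i$ of $N$ and integers $\ell_{ij}$ such that
$$|k_ia_i-T|<\varepsilon,\qquad |k_i\lambda_{ij}-\ell_{ij}|<\varepsilon\qquad\text{for all } i,j.$$
We then put $d_i=2\sum_j\ell_{ij}$.

**Lemma 2.** *For each $\varepsilon$, every sufficiently long interval in $(0,\infty)$ contains an $\varepsilon$-period. Given $L$, the following hold for all small $\varepsilon$ and all large $\varepsilon$-periods $T$.*

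**(P1)** *The period of $x_i^k$ lies below, inside or above $[T-\varepsilon,T+\varepsilon]$ according as $k<k_i$, $k=k_i$ or $k>k_i$. The endpoints are not periods.*

**(P2)** *$d_i$ is the integer nearest to $\rho_iT$. Moreover $\mu_-(x_i^{k_i})\ge d_i-m$, and $\mu_+(x_i^k)\le d_i+m$ for $k\le k_i$.*

**(P3)** *For $1\le s\le L$, the orbits $x_i^{k_i\pm s}$ are similar to $x_i^s$, and $\bar\mu(x_i^{k_i\pm s})=d_i\pm\bar\mu(x_i^s)$.*

*Proof.* The linear flow on a torus with frequencies $1/(Na_i)$ and $\lambda_{ij}/a_i$ returns to every neighbourhood of the origin with bounded gaps. For a small neighbourhood, each return time $T$ is an $\varepsilon$-period: take for $k_i$ the multiple of $N$ nearest to $T/a_i$.

Property (P1) holds once $2\varepsilon<\min a_i$. The mean index of $x_i^{k_i}$ is within $2m\varepsilon$ of $d_i$ and within $\rho_i\varepsilon$ of $\rho_iT$. Together with (I) and $\rho_i>0$, this gives (P2).

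For (P3), similarity follows from $N\mid k_i$. The function $g$ is odd, satisfies $g(u+1)=g(u)+2$, and is locally constant off $\mathbb Z$. If $\lambda_{ij}$ is rational, then $k_i\lambda_{ij}=\ell_{ij}$. If it is irrational, then $s\lambda_{ij}\notin\mathbb Z$. In both cases, for small $\varepsilon$,
$$g\big((k_i\pm s)\lambda_{ij}\big)=2\ell_{ij}\pm g(s\lambda_{ij}).$$
Now sum over $j$. ∎

## 4. The staircase

Call a closed orbit $z$ a *step* if $\chi(z)=(-1)^{n+1}$. An orbit similar to a step is a step. The next statement is contained in [CGG1, Corollary D and Theorem E]; we prove it directly.

**Proposition 3.** *There are infinitely many steps, and their periods are distinct. List them as $z_1,z_2,\dots$ in order of increasing period. Then $CH(z_j)$ is one-dimensional and lies in degree*
$$\deg z_j=n-1+2j .$$

*Proof.* We first work over $\mathbb F_2$. Apply Lemma 2 with $L\ge 1+C/\min a_i$, and take $T>C$. Consider a bar of degree $q$ containing $T+\varepsilon$. By (S2), (S3) and (P1):

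- it begins at the period of some $x_i^k$ with $k\le k_i$ and $SH_q(x_i^k)\ne0$;
- it ends at the period of some $x_j^{k_j+s}$ with $1\le s\le L$ and $SH_{q+1}(x_j^{k_j+s})\ne0$.

By (L1) and (P2), $q\le d_i+n$. By (L1), (I), (P3) and dynamical convexity,
$$q+1\ge\mu_-(x_j^{k_j+s})=d_j+\mu_-(x_j^s)\ge d_j+n+1 .$$
Both orbits have period $T+O(1)$ and mean index $q+O(1)$, with bounds independent of $T$. Hence $(\rho_i-\rho_j)T=O(1)$. For large $T$ this forces $\rho_i=\rho_j$, so $d_i=d_j$ by (P2), and $q=d_i+n$.

Since $d_i$ is even, all bars containing $T+\varepsilon$ have degree congruent to $n$ modulo $2$. By (S1),
$$\dim SH^{T+\varepsilon}(W;\mathbb F_2)=1 .$$

Suppose that $\dim SH^t(W;\mathbb F_2)\ge2$ for some non-period $t$, and hence on an open interval $J$. By (S4), the same holds at all non-periods in $2^lJ$. For large $l$, this interval contains one of the points $T+\varepsilon$ above, by Lemma 2. This is a contradiction. Universal coefficients and (S1) now give
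$$1\le\dim SH^t(W;\mathbb Q)\le\dim SH^t(W;\mathbb F_2)\le1 .$$

We now work over $\mathbb Q$. The bars follow one another without gaps or overlaps. By (S1), the first has degree $n$, and all have degree congruent to $n$ modulo $2$. By (S2) and (L2), $CH(z)=0$ unless $\mathcal A(z)$ is a junction of two bars.

Consider a junction where a bar of degree $q$ ends and one of degree $q'$ begins. By the same two facts, exactly one orbit $z$ of that period has $CH(z)\ne0$. This space is one-dimensional, and its degree $h$ satisfies $\{h,h+1\}=\{q+1,q'\}$. There are two cases:

- $h=q=q'$, and $z$ is not a step;
- $h=q+1$ and $q'=q+2$, and $z$ is a step.

Thus the degree of the bars rises by $2$ at each step and is otherwise constant. This gives the formula for $\deg z_j$. Finally, there are infinitely many junctions by (S3). The degrees at these junctions tend to infinity by (I), (L1) and $\rho_i>0$. So there are infinitely many steps. ∎

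## 5. Proof of the Theorem

Define the *defect* of a step by
$$\operatorname{def}z=\deg z-\bar\mu(z).$$
Call a step *extremal* if its degree equals $\mu_-(z)$ or $\mu_+(z)$. Lemma 1 says that all steps similar to an extremal step have the same defect.

Apply Lemma 2 with $L=N$. Take $\varepsilon$ small and fix one large $\varepsilon$-period $T$, with all $k_i>N$. Let $K$ be the number of steps of period less than $T+\varepsilon$, and let $r$ be the number of steps among the orbits $x_i^{k_i}$. By (P1), these $r$ steps are $z_{K-r+1},\dots,z_K$.

### Counting

Let $\sigma_i$ be the proportion of steps among $x_i,\dots,x_i^N$, and put $\delta=\sum_i\sigma_i/a_i$. Whether $x_i^k$ is a step depends only on $k$ modulo $N$. Hence there are $\delta t+O(1)$ steps of period at most $t$. By (I), (L1) and Proposition 3, every step satisfies
$$\hat\mu(z)=\deg z+O(1)=2\delta\mathcal A(z)+O(1).$$
So $\rho_i=2\delta$ whenever $\sigma_i>0$. Also $K=\sum_i\sigma_ik_i$ is within $\delta\varepsilon$ of $\delta T$. For small $\varepsilon$, (P2) therefore gives
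$$d_i=2K\qquad\text{whenever some iterate of $x_i$ is a step.}\tag{1}$$

### The reflection

The steps $z_1,\dots,z_{K-r}$ are exactly the steps $x_i^s$ with $0<s<k_i$. The involution
$$z=x_i^s\longmapsto z^*=x_i^{k_i-s}$$
preserves similarity classes, so it permutes these steps. It also satisfies
$$|\mathcal A(z)+\mathcal A(z^*)-T|<\varepsilon .$$

Consider the finitely many steps $x_i^s$ with $s\le N$. We may assume that $\varepsilon$ was chosen so small that the period of each of them differs by more than $2\varepsilon$ from that of every other step.

Let $z=z_j$ be one of them. For any other $y$ among $z_1,\dots,z_{K-r}$, the orbit $y^*$ is longer than $z^*$ exactly when $y$ is shorter than $z$. Hence $z^*=z_{K-r+1-j}$, and Proposition 3 gives
$$\deg z+\deg z^*=2K+2(n-r).$$
By (P3) and (1), $\bar\mu(z)+\bar\mu(z^*)=2K$. Subtracting,
$$\operatorname{def}z+\operatorname{def}z^*=2(n-r).$$

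Every step $w$ is similar to such a $z$, and therefore also to $z^*$. If $w$ is extremal, the three defects agree. We obtain the key identity:
$$\boxed{\ \operatorname{def}w=n-r\quad\text{for every extremal step } w.\ }\tag{2}$$

### Three extremal steps

Dynamical convexity gives $n+1\le\mu_-(z_1)\le\deg z_1=n+1$. So $z_1$ is extremal, and its defect $\mu_-(z_1)-\bar\mu(z_1)$ is at most $0$ by (I). By (2), $r\ge n$.

Let $w_-=z_{K-r+1}$ and $w_+=z_K$ be the first and last steps of the form $x_i^{k_i}$. Since $r\ge n\ge2$, they are iterates of different prime orbits. By Proposition 3, (P2) and (1),
$$\deg w_-=2K+n+1-2r\le 2K-m\le\mu_-(w_-),$$
$$\deg w_+=2K+m\ge\mu_+(w_+).$$
By (L1), all these inequalities are equalities. Thus $r=n$, and both $w_\pm$ are extremal. By (2) their defects vanish, so
$$\bar\mu(w_\pm)=2K\pm m.\tag{3}$$

### Irrational ellipticity

Let $x_i^{k_i}$ be either of $w_\pm$, and put $\eta_j=k_i\lambda_{ij}-\ell_{ij}\in(-\tfrac12,\tfrac12)$. By (1) and the definition of $\bar\mu$,
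$$\bar\mu(x_i^{k_i})=2K+\sum_{j=1}^m\operatorname{sign}\eta_j .$$
So (3) says that the $\eta_j$ are all non-zero and have the same sign.

A rational $\lambda_{ij}$ would give $\eta_j=0$, so every $\lambda_{ij}$ is irrational. Moreover, $0<|\eta_j+\eta_{j'}|<1$ shows that $\lambda_{ij}+\lambda_{ij'}\notin\mathbb Z$ for all $j,j'$, including $j=j'$. Thus, for the linearized return map $P$ of $x_i$, the complex conjugate of an eigenvalue of the first kind is never of the first kind.

The eigenvalues inside the unit disc are all of the first kind, and their set is closed under conjugation. So there are none, and since $P$ is symplectic, its spectrum lies on the unit circle. The Krein form is positive definite on the generalized eigenspace of each $\zeta_j$, since a negative direction would make $\bar\zeta_j$ of the first kind.

Hence $P$ is unitary on the sum of these mutually Krein-orthogonal spaces, which has complex dimension $m$. Choose a Krein-orthonormal eigenbasis of this sum. The real and imaginary parts of its vectors span $m$ symplectically orthogonal symplectic planes, and $P$ rotates these planes through the angles $2\pi\lambda_{ij}$.

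The two distinct prime orbits underlying $w_-$ and $w_+$ are therefore irrationally elliptic. ∎

**Remarks.** The proof gives $p\ge r=n$, which is the multiplicity bound of [CGG1, Theorem A]. Also, by (I), Lemma 1 with $h=\mu_+(z)$ is [LLW, Theorem 1.8] without its second hypothesis. That this hypothesis can be dropped was conjectured in [LLW, Remark 1.10].
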